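\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathscr U}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title{The optimal cooling time of a stirred fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hot incompressible fluid is cooled through the wall of its container,
and stirred with a prescribed mean kinetic energy. How long does it take
to remove all but a fraction $\epsilon$ of the heat? Earlier work treats
a steady version of this question, and points to a cooling rate
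proportional to the P\'eclet number $\U$. We show that in every dimension
$d\geq2$ the optimal cooling time is of order
$\U^{-1}+\U^{-2}\ln^2\U\,\ln(1/\epsilon)$, uniformly in $\epsilon$. The
best cooling rate is therefore $\U^2/\ln^2\U$. In three or more dimensions
it is attained by a steady flow. In the plane every steady flow has rate
$O(\U)$, so time dependence gains almost a full power of $\U$. The optimal
flows are built from a hierarchy of pumps along the wall.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Consider a container $\Omega\subset\R^d$, $d\geq2$, which has a cold wall
and is full of hot fluid. Left alone, the fluid cools by conduction in a
time of order one. Stirring shortens this time, and costs energy. The aim
of this paper is to find how short the time can be made for a given amount
of energy.

With the diffusivity normalized to $1$, the temperature solves
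\begin{equation}\label{e:theta}
 \partial_t\theta+v\cdot\nabla\theta-\Delta\theta=0\quad\text{in }\Omega\,,
 \qquad\theta(0,\cdot)=1\,.
\end{equation}
We impose $\theta=0$ on the cold part $\partial_D\Omega$ of the boundary
and $\partial_{\hat n}\theta=0$ on the rest, so that $0\leq\theta\leq1$.
By a \emph{flow} we mean a bounded measurable field $v=v(t,x)$ satisfying
$\nabla\cdot v=0$ and $v\cdot\hat n=0$ weakly. That is, $v(t,\cdot)$ is
orthogonal to all gradients of functions in $H^1(\Omega)$. The energy
constraint on a run of length $t$ is
\begin{equation}\label{e:budget}
 \frac1t\int_0^t\!\!\int_\Omega|v|^2\leq\U^2\,,
\end{equation}
and $\U$ is the P\'eclet number. For $q\in[1,\infty]$ we define the
\emph{optimal cooling time} by
\[
 t_q(\epsilon,\U)=\inf\bigl\{t>0:\text{ some flow obeying \eqref{e:budget}
 gives }\norm{\theta(t)}_{L^q}\leq\epsilon\norm{\theta(0)}_{L^q}\bigr\}\,.
\]
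The case $q=1$ measures the total heat, and $q=\infty$ measures the hottest
spot.

Marcotte, Doering, Thiffeault and Young~\cite{MDTY} and Iyer and
Van~\cite{IV} simplify this problem in two ways. They take $v$ to be steady
and planar, and they keep only $T=\int_0^\infty\theta\,dt$, which solves
$-\Delta T+v\cdot\nabla T=1$ and is the mean exit time of a tracer. The
asymptotics in~\cite{MDTY} give convection rolls with
$\norm T_{L^1}=O(1/\U)$, and Tobasco~\cite{Tob} proved this bound in the
disk (see also~\cite{BF}). Iyer and Van proved that skewed rolls in a strip
achieve $\norm T_{L^\infty}\leq C_\beta\U^{\beta-1}$ for every $\beta>0$.
Since $\theta$ decays at a rate of at least $c/\norm T_{L^\infty}$, these
results suggest that the best cooling rate is of order $\U$. The transient
problem, with time dependent stirring, is left open in~\cite{MDTY}. We
will see that its answer is much larger.

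Throughout, $\Omega$ is the image of the cube $(0,1)^d$ under a
bi-Lipschitz map with constant Jacobian, and $\partial_D\Omega$ contains
the image of one face. This allows boxes, balls~\cite{GHKR}, and smooth
domains whose closure is diffeomorphic to a closed ball~\cite{DM}.
Constants, and the meaning of ``large $\U$'', depend only on $\Omega$ and
this map.

\begin{theorem}\label{t:main}
Let $d\geq2$. There is a constant $C$ such that for all large $\U$, all
$q\in[1,\infty]$ and all $\epsilon\in(0,1/2]$,
\begin{equation}\label{e:main}
 \frac1C\Bigl(\frac1\U+\frac{\ln^2\U}{\U^2}\ln\frac1\epsilon\Bigr)
 \leq t_q(\epsilon,\U)\leq
 C\Bigl(\frac1\U+\frac{\ln^2\U}{\U^2}\ln\frac1\epsilon\Bigr)\,.
\end{equation}
One flow, depending only on $\U$, attains the upper bound for all $q$ and
$\epsilon$.
\end{theorem}

The first term in~\eqref{e:main} is the time needed to carry the fluid to
the wall. A constant multiple of this time already suffices to reduce the
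temperature to $\exp(-\U/\ln^2\U)$ everywhere. The second term says that
the optimal exponential rate is $\U^2/\ln^2\U$. For comparison, a uniform
wind of speed $\U$ blowing \emph{through} a cold boundary gives the rate
$\U^2/4+O(1)$. An impermeable wall thus costs exactly two logarithms.

Whether steady flows can do as well depends on the dimension.

\begin{theorem}\label{t:steady}
If $d\geq3$, the flow in Theorem~\ref{t:main} can be chosen steady.
\end{theorem}

\begin{proposition}\label{p:planar}
If $d=2$, $\U\geq1$ and $v$ is a steady flow with $\norm v_{L^2}\leq\U$,
then $\norm{\theta(t)}_{L^1}\geq C^{-1}e^{-C\U t}$ for all $t\geq0$.
\end{proposition}

For a steady flow the decay rate is the principal eigenvalue $\lambda(v)$
of $-\Delta+v\cdot\nabla$. Its behavior when a fixed flow is amplified is
studied in~\cite{BHN}. Our results solve the corresponding optimization
problem for $d\geq3$:
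\[
 \sup_{\norm v_{L^2}\leq\U}\lambda(v)\asymp\frac{\U^2}{\ln^2\U}\,,
\]
whereas in the plane this supremum is $O(\U)$. Integrating in time also
shows that the flow of Theorem~\ref{t:steady} has
$\norm T_{L^\infty}\leq C/\U$. In the plane, Theorem~\ref{t:main} and
Proposition~\ref{p:planar} show that unsteady stirring beats all steady
stirring by a factor of $\U/\ln^2\U$ in the rate.

Multiscale flows have a long history in heat transfer, from
Busse~\cite{Busse} to the branching flows of Doering and
Tobasco~\cite{DT} and the branching pipes of Kumar~\cite{Kum}. Kumar also
pointed out that the topology of streamlines restricts steady planar flows.
Those flows are designed to maximize a mean flux. For the exponential rate
one must also control the rare tracers that survive the longest, and our
flows are organized around a weight that does this. The weighted energy
estimate we use is due to Davies~\cite{Dav}. The use of non-Lipschitz flows
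to change the topology of level sets is borrowed from Alberti, Crippa and
Mazzucato~\cite{ACM}. The lower bounds combine the entropy method of
Donsker and Varadhan~\cite{DV} with Hopf's logarithmic cutoff.

\begin{remark}
Smooth no-slip flows give the same law. Indeed, the temperatures produced
by two flows $v,v'$ satisfy
$\norm{\theta(t)-\theta'(t)}_{L^2}^2\leq\int_0^t\norm{v-v'}_{L^2}^2$, and
smooth compactly supported flows are dense in $L^2$. This handles $q\leq2$,
and the smoothing estimate in Section~\ref{s:upper} handles $q>2$.
\end{remark}

\begin{remark}
Theorem~\ref{t:main} also holds in the periodic strip of~\cite{IV}. For the
upper bound, reflect a square with insulated sides. For the lower bound,
let $\delta$ in Section~\ref{s:lower} be the distance to the cold wall, and
take as potential the stream function vanishing on that wall.
\end{remark}

We do not identify the best constants in~\eqref{e:main}, and we do not
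treat enstrophy constraints. Our planar flow satisfies the averaged
constraint~\eqref{e:budget}, and we do not claim a bound at each instant.

\subsection*{Plan of the paper}
Section~\ref{s:lower} proves the lower bound in Theorem~\ref{t:main}, and
Proposition~\ref{p:planar}. Section~\ref{s:upper} reduces the upper bound,
by scaling, to the existence of a weight on a triangle
(Proposition~\ref{p:weight}). Section~\ref{s:weight} assembles this weight
from pumps, and the pumps are constructed in Section~\ref{s:pump}. The
proof of Theorem~\ref{t:steady} follows the same outline and is given in
Section~\ref{s:steady}.

\section{Lower bounds}\label{s:lower}

To show that heat survives, we correct the flow so that it preserves a
density vanishing at the wall. The survival probability is then bounded
below in terms of the size of the correction.

\begin{lemma}\label{l:entropy}
Let $\phi\colon\bar\Omega\to[0,1]$ be Lipschitz and vanish on
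$\partial_D\Omega$, and set $I=\int\phi^2>0$. Suppose $e$ is a square
integrable vector field such that, at almost every time,
\begin{equation}\label{e:e}
 \int_\Omega\phi^2v\cdot\nabla h=2\int_\Omega\phi\,e\cdot\nabla h
 \qquad\text{for all }h\in H^1(\Omega)\,.
\end{equation}
Then $\norm{\theta(t)}_{L^1}\geq
I\exp\bigl(-I^{-1}\int_0^t\int_\Omega|\nabla\phi+e|^2\bigr)$.
\end{lemma}

\begin{proof}
Let $s>0$ and $h=\ln(\theta+s)$. Testing~\eqref{e:theta} with
$\phi^2/(\theta+s)$ gives
\[
 \frac d{dt}\int\phi^2h
 =\int|\phi\nabla h|^2-2\int(\nabla\phi+e)\cdot\phi\nabla h
 \geq-\int|\nabla\phi+e|^2\,.
\]
Initially $h\geq0$. Integrate in time, apply Jensen's inequality to the
measure $\phi^2dx/I$, and let $s\to0$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:main}]
It suffices to take $q=1$. Let $v$ satisfy~\eqref{e:budget}. Testing
\eqref{e:theta} with a fixed smooth cutoff $0\leq\phi_0\leq1$, compactly
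supported in $\Omega$ and of integral at least $3|\Omega|/4$, gives
$\norm{\theta(t)}_{L^1}\geq3|\Omega|/4-C(1+\U)t$. Hence
$t_1(\epsilon,\U)\geq c/\U$.

Next we apply Lemma~\ref{l:entropy}. A bi-Lipschitz map with constant
Jacobian takes flows to flows, preserves~\eqref{e:e}, and changes the norms
involved by bounded factors. So we may construct $\phi$ and $e$ in the
cube. There, by~\cite{CM}, we have $v_i=\sum_j\partial_jA_{ij}$ for an
antisymmetric matrix $A\in H^1_0$ that depends linearly on $v$ and obeys
$\norm{\nabla A}_{L^2}\leq C\norm v_{L^2}$. Let $\delta$ be the distance to
the boundary, and set
\[
 \phi=\frac{\ln(1+\U\delta)}{\ln(1+\U)}\,,\qquad e=-A\nabla\phi\,.
\]
Then $\phi^2v-2\phi e=\nabla\cdot(\phi^2A)$ is orthogonal to gradients,
which is~\eqref{e:e}. We have $I\geq c$ and
$\int|\nabla\phi|^2\leq C\U/\ln^2\U$. By Hardy's inequality,
\[
 \int|e|^2\leq\frac1{\ln^2\U}\int\frac{|A|^2}{\delta^2}
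 \leq\frac C{\ln^2\U}\int|v|^2\,.
\]
Thus $\norm{\theta(t)}_{L^1}\geq c\exp(-C\U^2t/\ln^2\U)$, which gives
$t_1\geq c\,\U^{-2}\ln^2\U\,\ln(c/\epsilon)$. Together with $t_1\geq c/\U$
this proves the claim.
\end{proof}

For a steady planar flow we can do better, by letting the density depend on
the stream function.

\begin{proof}[Proof of Proposition~\ref{p:planar}]
Write $v=\nabla^\perp\psi$ with $\psi=0$ on $\partial\Omega$, and let
$\delta$ be the distance to $\partial\Omega$. Set
\[
 F(s,\delta)=\min\Bigl\{1,\frac{s^2}\U+\delta^2\Bigr\}\,,\qquad
 G(s,\delta)=\int_0^sF(s',\delta)\,ds'\,,\qquad
 \phi^2=F(\psi,\delta)\,.
\]
Then $I\geq c$ and $|\nabla\phi|^2\leq|v|^2/\U+1$. The field
$\nabla^\perp[G(\psi,\delta)]=\phi^2v+(\partial_\delta G)\nabla^\perp\delta$
is orthogonal to gradients. So~\eqref{e:e} holds with
$e=-(\partial_\delta G)\nabla^\perp\delta/(2\phi)$. Since
$|\partial_\delta G|\leq2\delta\sqrt\U\,\one_{\delta<1}\leq2\phi\sqrt\U$,
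we have $|e|^2\leq\U$. Lemma~\ref{l:entropy} finishes the proof.
\end{proof}

\section{Upper bound for unsteady flows (Theorem~\ref{t:main})}\label{s:upper}

We work in the half plane $\{(x,z):z>0\}$, whose boundary is the cold wall.
We write
\[
 \sigma=x-z\,,\qquad\nabla^\perp=(\partial_z,-\partial_x)\,,\qquad
 \D_vS=\partial_tS+v\cdot\nabla S\,.
\]
The coordinates $(\sigma,z)$ also preserve area. Let $M$ be the triangle
$\{0<z<1-|\sigma|\}$.

\begin{proposition}\label{p:weight}
There are constants $c_*,\mu,C>0$ such that the following holds for all
large $L$, with $\eta=c_*/L^2$. There exist a Lipschitz function $S$ on
$[0,\infty)\times\bar M$ and a flow $v$ in $M$ such that $|S|\leq C$,
$\int_0^t\int_M|v|^2\leq C(1+t)$ for all $t$, and
\begin{equation}\label{e:weight}
 \D_vS+\eta|\nabla S|^2+\mu\leq\frac{e^{-L}}{z^2}
 \qquad\text{almost everywhere.}
\end{equation}
\end{proposition}

We first explain why this is enough.

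\begin{proof}[Proof of the upper bound in Theorem~\ref{t:main}]
We may take $q=\infty$. Both $M$ and the unit square can be cut into a fan
of four triangles of area $1/4$, with common vertex at the midpoint of the
base. This gives a piecewise affine, area preserving map between them that
matches the bases. Hence $\Omega$ is the image of $M\times(0,1)^{d-2}$
under a bi-Lipschitz map with constant Jacobian, which sends $\{z=0\}$ into
$\partial_D\Omega$.

Take $S,v$ from Proposition~\ref{p:weight} with $L=2\ln\U$, extend them to
be independent of the extra coordinates, and push them forward to $\Omega$.
The quantity $\D_vS$ is unchanged. So there is a constant $\Lambda\geq1$
such that~\eqref{e:weight} holds in $\Omega$ with $\eta/\Lambda$ in place
of $\eta$. By Hardy's inequality on the segments of constant $\sigma$ we
may also assume
\[
 \int_\Omega\frac{f^2}{z^2}\leq\Lambda\int_\Omega|\nabla f|^2
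 \qquad\text{whenever }f=0\text{ on }\partial_D\Omega\,.
\]
For a small constant $c_1>0$ set
\[
 V=c_1\U\,,\quad G=\frac{\eta V}\Lambda\,,\quad\lambda=\mu GV\,,\qquad
 \tilde v(t)=Vv(Vt)\,,\quad\tilde S(t)=GS(Vt)\,.
\]
If $c_1$ is small, $\tilde v$ satisfies~\eqref{e:budget} for every
$t\geq1/V$. Multiplying~\eqref{e:weight} by $GV$ gives
\[
 \D_{\tilde v}\tilde S+|\nabla\tilde S|^2+\lambda\leq\frac1{\Lambda z^2}\,.
\]
Let $\theta$ solve~\eqref{e:theta} with the flow $\tilde v$, and put
$f=e^{\tilde S}\theta$. Testing the equation with $e^{2\tilde S}\theta$
yields
\[
 \frac12\frac d{dt}\int f^2
 =-\int|\nabla f|^2+\int\bigl(\D_{\tilde v}\tilde S+|\nabla\tilde S|^2\bigr)f^2
 \leq-\lambda\int f^2\,.
\]
As $|\tilde S|\leq CG$, we get
$\norm{\theta(t)}_{L^2}\leq Ce^{CG-\lambda t}$.

Nash's argument~\cite{Nash} gives
$\norm{\theta(t+s)}_{L^\infty}\leq Cs^{-d/4}\norm{\theta(t)}_{L^2}$ for
$s\leq1$. Here $C$ does not depend on the flow, which drops out of the
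energy identities for the equation and its adjoint. Take $s=1/\lambda$.
Since $G\asymp\U/\ln^2\U$, the factor $\lambda^{d/4}$ is at most $e^G$, and
so
\[
 \norm{\theta(t)}_{L^\infty}\leq e^{CG-\lambda t}\qquad(t\geq1/\lambda)\,.
\]
Finally $\lambda\asymp\U^2/\ln^2\U$ and $G/\lambda\asymp1/\U$, which
gives~\eqref{e:main}.
\end{proof}

\section{A weight on the triangle (proof of Proposition~\ref{p:weight})}
\label{s:weight}

We begin with the idea. Inequality~\eqref{e:weight} asks $S$ to decrease
along trajectories, except very near the wall. The fluid is incompressible,
so whatever descends through a level curve of $S$ must climb back through
it somewhere. It can only climb where the curve meets the wall, and each
meeting point can carry very little flux. Every level curve must therefore
meet the wall in a great many places.

We create these meeting points in about $L$ generations, each of which
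steepens $S$. Suppose the term $|\nabla S|^2$ consumes a fraction $\eta_n$
of the flux in generation $n$. That generation then needs an energy
proportional to $1/\eta_n$. Since $\sum\eta_n$ must be small, the total
energy is at least of order $L^2$ per unit of flux. This is the source of
$\ln^2\U$. To reach this bound, the flux must pass from one generation to
the next with no other loss.

The building block is a device that lets fluid climb through the levels of
$\sigma$ at a fixed distance from the wall. Fix
\[
 R=40\,,\qquad K=\{|\sigma|\leq R,\ 0\leq z\leq R\}\,,
\]
\[
 B(c)=(1-|c|)_+\,,\qquad\Phi(c)=(2-|c|/R)_+\,.
\]
Let $\kappa_0$ be a smooth probability density supported in $(2R,3R)$, and
set $\kappa(t,z)=4\,\one_{[3/4,1]}(t)\kappa_0(z)$. The constant $C_*$ below
is fixed in Section~\ref{s:pump}.

\begin{definition}\label{d:pump}
An \emph{$(\alpha,\eta,H,E)$-pump} consists of a Lipschitz function $S$ and
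a flow $v$ on $[0,1]\times\{z\geq0\}$ with the following properties.
\begin{enumerate}
\item $S=\sigma$ outside $K$ and at $t=0,1$, and $|S-\sigma|\leq R$.
\item $v=0$ outside $3K$, $|v|\leq1$ outside $K$, and
$\int_0^1\int_K|v|^2\leq E$.
\item Almost everywhere in $[0,1]\times3K$,
\begin{equation}\label{e:pump}
 \D_vS+\eta|\nabla S|^2\leq4\eta+\frac H{z^2}
 +\bigl(C_*\eta\,\Phi(\sigma)-\alpha B(\sigma)\bigr)\kappa(t,z)\,.
\end{equation}
\end{enumerate}
\end{definition}

We call $K$ the \emph{core}. The term $\alpha B\kappa$ is the output of the
pump. It is located above the core, where $S=\sigma$, and another flow may
use it to climb. The term $C_*\eta\Phi\kappa$ is a small debt.

\begin{lemma}\label{l:pump}
There are $\alpha_*,c_*,E_*>0$ such that an
$(\alpha_*,c_*/L^2,e^{-L},E_*)$-pump exists for every large $L$.
\end{lemma}

The next lemma places pumps along the base of $M$ and distributes their
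output. The variable $y$ will be time in this section, and a space variable
in Section~\ref{s:steady}.

\begin{lemma}\label{l:distribute}
Let $I=(0,\infty)$ or $(0,1)$. There are $\delta_0>0$ and disjoint boxes
\[
 \hat K_\omega=J_\omega\times
 \{|\sigma-\sigma_\omega|\leq6R\rho_\omega,\ 0\leq z\leq6R\rho_\omega\}
 \subset I\times\bar M\,,
\]
where $\rho_\omega=\delta_0(1-|\sigma_\omega|)$ and $J_\omega$ is an
interval of length $8R\rho_\omega$, with the following properties. The sum
of $\rho_\omega^3$ over those $\omega$ for which $J_\omega$ meets $(0,t)$
is at most $C(1+t)$.

Moreover, let $\kappa_\omega(y,z)\geq0$ be uniformly bounded, supported in
$J_\omega\times[0,3R\rho_\omega]$, and of integral $\rho_\omega^2$. Let
$f\geq0$ be a function on $I\times M$ such that $f$ and
$(1-|\sigma|)\partial_\sigma f$ are bounded. Then there are functions $p$,
$w$ and
$0\leq b_\omega(\sigma)\leq CB((\sigma-\sigma_\omega)/\rho_\omega)$ with
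\begin{equation}\label{e:distribute}
 \partial_yp+\partial_zw=g:=\sum_\omega b_\omega\kappa_\omega-f
\end{equation}
in the coordinates $(y,\sigma,z)$. The function $p$ is Lipschitz, and
vanishes on the boundary of $I\times M$ and on every box. The function $w$
is Lipschitz in $(\sigma,z)$, vanishes on $\partial M$, and equals
$\int_0^zg\,dz'$ in every box. All constants depend only on the assumed
bounds.
\end{lemma}

Granting these two lemmas, we prove the proposition.

\begin{proof}[Proof of Proposition~\ref{p:weight}]
Let $(S',v')$ be the pump of Lemma~\ref{l:pump}, and take the boxes of
Lemma~\ref{l:distribute} with $I=(0,\infty)$ and $y=t$. In $\hat K_\omega$
use the variables
\[
 (t',\sigma',z')=\rho_\omega^{-1}(t-\inf J_\omega,\ \sigma-\sigma_\omega,\ z)\,.
\]
Call $[0,1]\times3K$, in these variables, the \emph{active part} of the
box. Set $S^0=\sigma_\omega+\rho_\omega S'$ and $v^0=v'$ in the active
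parts, and $S^0=\sigma$, $v^0=0$ elsewhere. With
$\kappa_\omega=\kappa(t',z')$ and $B_\omega=B(\sigma')$,
inequality~\eqref{e:pump} gives
\begin{equation}\label{e:S0}
 \D_{v^0}S^0+\eta|\nabla S^0|^2
 \leq C\eta+\frac{e^{-L}}{z^2}-\alpha_*\sum_\omega B_\omega\kappa_\omega
 \qquad\text{in }I\times M\,.
\end{equation}

It remains to gain the constant $\mu$ everywhere. Fix a smooth cutoff
$\varphi_1$, equal to $1$ on $3K$ and supported in $6K$. Define
\[
 S^1=-\rho_\omega(1-|t'-1|)_+\,\varphi_1(\sigma',z')\quad\text{in }\hat K_\omega\,,
\]
and $S^1=0$ outside the boxes. Then $f=1+\partial_tS^1$ takes values in
$[0,2]$ and vanishes in the active parts. Apply Lemma~\ref{l:distribute} to
$f$, and set
\[
 S=S^0+2\mu(S^1+p)\,,\qquad v=v^0+2\mu\nabla^\perp w\,.
\]
In the active parts $\nabla(S^1+p)=0$. In their cores $g=0$, and hence
$w=0$. Outside these cores $S^0=\sigma$, and
$\nabla^\perp w\cdot\nabla\sigma$ is the derivative $\partial_zw$ at fixed
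$\sigma$. So, by~\eqref{e:distribute},
\begin{align*}
 \D_vS&=\D_{v^0}S^0+2\mu\bigl(\partial_tS^1+\partial_tp+\partial_zw\bigr)
  +4\mu^2\nabla^\perp w\cdot\nabla(S^1+p)\\
 &\leq\D_{v^0}S^0-2\mu+2\mu\sum_\omega b_\omega\kappa_\omega+C\mu^2\,.
\end{align*}
Also $|\nabla S|^2\leq|\nabla S^0|^2+C$. Fix $\mu$ so small that
$2\mu b_\omega\leq\alpha_*B_\omega$ and $C\mu^2\leq\mu/2$. When $L$ is
large, $C\eta\leq\mu/2$, and~\eqref{e:weight} follows from~\eqref{e:S0}.

All boxes carry copies of the same pump, so $S$ is Lipschitz and $v$ is
bounded. The bound $|S|\leq C$ follows from Definition~\ref{d:pump}(1).
Each pump uses energy at most $C\rho_\omega^3$, which gives the bound on
$v$.
\end{proof}

The proof of Lemma~\ref{l:distribute} rests on a simple formula. Suppose
$g(y,c,z)$ has bounded support in $(y,z)$ and $\iint g\,dy\,dz=0$ for every
$c$. Given a probability density $\chi(z)$, put
\begin{equation}\label{e:solver}
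 \bar g=\int_0^\infty g\,dz\,,\qquad
 p=\chi(z)\int_{-\infty}^y\bar g\,dy'\,,\qquad
 w=\int_0^z(g-\chi\bar g)\,dz'\,.
\end{equation}
Then $\partial_yp+\partial_zw=g$, and $p,w$ also have bounded support.

\begin{proof}[Proof of Lemma~\ref{l:distribute}]
For $j\in\mathbb Z$ let $\sigma_j$ have the sign of $j$ and satisfy
$1-|\sigma_j|=(1-\delta_0/2)^{|j|}$. Put $\rho_j=\delta_0(1-|\sigma_j|)$.
Let $h_j$ be the piecewise linear hat functions of this mesh. They sum to
$1$, and $h_j\leq3B((\sigma-\sigma_j)/\rho_j)$.

There is an integer $J$ such that, for all small $\delta_0$, the intervals
$|\sigma-\sigma_j|\leq6R\rho_j$ and $|\sigma-\sigma_{j'}|\leq6R\rho_{j'}$
meet only if $|j-j'|\leq J$. For such pairs $\rho_j/\rho_{j'}\in[1/2,2]$.
Let $P=300JR$, and then take $\delta_0\leq1/(2P)$ small.

For each $j$, divide $I$ into windows with lengths in $[P\rho_j,2P\rho_j]$.
An index $\omega$ consists of a number $j$ and one of its windows
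$I_\omega$, and we put $\sigma_\omega=\sigma_j$. Choose the intervals
$J_\omega\subset I_\omega$ one at a time, avoiding those already chosen for
indices $j'$ with $|j-j'|\leq J$. A window meets at most six windows of
each such $j'\neq j$, and each of these excludes starting points of length
at most $24R\rho_j$. So a choice is always available, and the boxes are
disjoint. The bound on $\sum\rho_\omega^3$ holds because $\rho_j$ decays
geometrically in $|j|$.

Now extend $f$ by zero and set
\[
 f_\omega=f\,h_j(\sigma)\one_{I_\omega}(y)\,,\qquad
 b_\omega=\rho_j^{-2}\iint f_\omega\,dy\,dz\,,\qquad
 g_\omega=b_\omega\kappa_\omega-f_\omega\,.
\]
Then $0\leq b_\omega\leq Ch_j$ and $|b_\omega'|\leq C/\rho_j$.
Apply~\eqref{e:solver} to $g_\omega$, with $\chi$ a rescaled smooth bump
supported where $z/(1-|\sigma_j|)\in(1/3,1/2)$. On the support of $h_j$,
this layer lies inside $M$ and above all the boxes. The functions
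$\int_0^zg_\omega\,dz'$ are of size $C\rho_j$, and are Lipschitz in
$(\sigma,z)$ with constant $C$. Hence the resulting $p_\omega,w_\omega$
have all the stated properties. Their supports have bounded overlap, so we
may sum over $\omega$.
\end{proof}

\section{Construction of the pumps (Lemma~\ref{l:pump})}\label{s:pump}

We build a pump out of smaller pumps. Fix the absolute constants
\[
 m=64R^2\,,\qquad N=8m^2\,,\qquad\gamma=1000N\,,\qquad r=\frac1{m\gamma}\,.
\]
The small pumps will be $r$ times as large, and their weights will be
$\gamma$ times as steep. Their outputs combine through the operator
\[
 \mathcal TF(c)=\sum_{|j|<m}B(j/m)\,F(mc-j)\,,
\]
which satisfies
\begin{equation}\label{e:T}
 \mathcal TB=B\,,\qquad\mathcal T\Phi\leq8RB+\tfrac14\Phi\,.
\end{equation}
The identity says that linear interpolation on the mesh $\mathbb Z/m$
reproduces $B$. It is the reason no flux is lost between generations. For
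the inequality, note that at most $4R$ terms of $\mathcal T\Phi(c)$ are
nonzero, and each is at most $2(B(c)+2R/m)$. Also $\mathcal T\Phi$ is
supported in $|c|\leq3/2$, where $\Phi\geq1$.

\begin{lemma}\label{l:step}
There are absolute constants $C_*,C_1,\alpha_0>0$ with the following
property. Let $\nu\in\{1,2\}$ and $\alpha',\eta\in(0,\alpha_0]$. If an
$(\alpha',\nu\eta,m^2H,E')$-pump exists, then so does an
$(\alpha'-16RC_*\eta,\ \eta,\ H,\ C_1+E'/\nu)$-pump.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:pump}]
The pair $S=\sigma$, $v=0$ is an $(\alpha_0,\eta,H,0)$-pump as soon as $H$
exceeds an absolute constant. Let $n_*=\lceil L\rceil$ and
$n_1=\lceil\log_2L\rceil$, and set
\[
 \eta_n=2^{\min\{n,n_1\}}\frac{c_*}{L^2}\leq\frac{2c_*}L\,,\qquad
 H_n=m^{2n}e^{-L}\,.
\]
For large $L$ we can start from the trivial pump with $\eta_{n_*}$ and
$H_{n_*}$. Apply Lemma~\ref{l:step} for $n=n_*-1,\dots,0$, with $\nu=2$ if
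$n<n_1$ and $\nu=1$ otherwise. Since $\sum_{n<n_*}\eta_n\leq4c_*$, the
output stays above $\alpha_*=\alpha_0/2$ if $c_*$ is small. The final
energy is at most $C_1\sum_{n<n_*}2^{-\min\{n,n_1\}}\leq4C_1$.
\end{proof}

The cycle in Lemma~\ref{l:step} has four quarters. In the first, $N$ small
pyramids slide out from under the ramp $\sigma$ and travel along the wall.
In the second, a small pump works at the foot of a pyramid and inflates it.
In the third, the pyramids slide back. In the fourth, the area they gained
is delivered as output.

\begin{proof}[Proof of Lemma~\ref{l:step}]
Let $(S',v')$ be the given pump, and put
\[
 F=\alpha'B-C_*\nu\eta\,\Phi\,,\qquad\tau=\frac\nu{m\gamma^2}\,.
\]
The constant $C_*$ is chosen in Step~4, and $\alpha_0$ is then taken small
in terms of it. The constants $C$ and $C_2$ below are absolute once
$\alpha_0$ is small enough.

\emph{Step 1: Bookkeeping.}
For each $|j|<m$, give the label $j$ to $4\nu(m-|j|)$ of the indices
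$i\in\{1,\dots,N\}$. This uses $4\nu m^2\leq N$ indices. During
$[1/4,1/2]$, each labeled index runs $1/(4\tau)$ cycles of length $\tau$;
this number is an integer. Let $t'$ be the fractional part of
$(t-1/4)/\tau$. Let $n(t)$ be the continuous function with $n(0)=0$ and
\[
 \frac{dn}{dt}=\frac1\tau\,\one_{[1/4,1/2]}(t)\int\kappa(t',z)\,dz\,.
\]
Define $Q_i(t,c)=r^2n(t)F(mc-j)$ if $i$ has label $j$, and $Q_i=0$ if $i$
has no label. These functions are supported in $|c|\leq3/2$. Put
$Q=\sum_iQ_i$. Since $r^2/\tau=1/(\nu m)$, we get from~\eqref{e:T} that for
$t\geq1/2$
\begin{equation}\label{e:Q}
 Q=\mathcal TF\geq(\alpha'-16RC_*\eta)B-\tfrac12C_*\eta\,\Phi\,.
\end{equation}

\emph{Step 2: The pyramids.}
Let $s(t)=\min\{4t,1,3-4t\}$ for $t\in[0,3/4]$, and set
\[
 x_i=3-s(t)\Bigl(6+\frac{20i}\gamma\Bigr)\,,\qquad
 k_i=2+\frac iN\,,\qquad a=\frac{3-c}\gamma\,,
\]
\[
 Z_i(t,x,c)=\min\bigl\{k_i(x-x_i)+a+\xi_i\,,\ x_i-x+a\bigr\}\,.
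\]
For $c<3$, the region $0<z<Z_i$ is a triangle. We choose $\xi_i(t,c)$ so
that its area exceeds the area for $\xi_i=0$ by exactly $Q_i(t,c)$, and we
set $\xi_i=0$ for $c\geq3$. On the support of $Q_i$ we have
$a\geq3/(2\gamma)$, so $\xi_i$ is a smooth function of $(a,Q_i)$ there. For
small $\alpha_0$ it follows that $|\xi_i|\leq a/2$ for $c<3$, that
$|\partial_c\xi_i|\leq1/(2\gamma)$, and that $\partial_t\xi_i$ is bounded
and Lipschitz in $c$. In particular, the triangle has base inside
$[x_i-a,x_i+a]$ and height at most $2a$.

Fix a smooth probability density $\chi\leq2$ supported in $[5,6]$, and
define
\[
 W=\max\{0,\ x-c,\ Z_1,\dots,Z_N\}\,,\qquad
 A(t,c)=\int\bigl(W-(x-c)_+\bigr)dx\,,
\]
\[
 Z(t,x,c)=W+(Q-A)\chi(x)\,.
\]
When $s=0$ all the triangles lie under the line $z=x-c$, so $W=(x-c)_+$. In
general, $Z_i>(x-c)_+$ forces $c<3$, $|x-x_i|<a$ and $x-c<2a$. Since
$-4\leq x_i\leq3$, this implies $-5<c<3$ and $-5<x<4$, and confines $x$ to
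a set of measure at most $16N/\gamma$. Hence $A$ is supported in
$-5\leq c\leq3$, and $|A|+|\partial_cA|\leq1/20$.

Thus $Z$ is Lipschitz, and $\partial_cZ\leq-1/(2\gamma)$ wherever $Z>0$.
The equation
\[
 z=Z(t,x,S^0)
\]
therefore defines a function $S^0(t,x,z)$ with Lipschitz constant at most
$C$. It equals $\sigma$ at $t=0$ and outside $\frac12K$, and
$|S^0-\sigma|\leq8$.

During $[1/4,1/2]$ we have $s=1$. The triangles with $c\geq-2$ are then
disjoint from one another and from the region $x>c$. Their right sides do
not move, and there $S^0=3-\gamma(x-x_i+z)$. For $i$ with label $j$, define
\[
 T_i(x',z')=\Bigl(x_i+\frac{3-j/m}\gamma-rx',\ rz'\Bigr)\,.
\]
Since $3R/m\leq1/2$, the set $T_i(3K)$ lies on these right sides, and
\[
 S^0\circ T_i=\frac{j+\sigma'}m\quad\text{on }3K\,,
 \qquad\text{where }\sigma'=x'-z'\,.
\]
Define $f_i=(m\tau)^{-1}F(\sigma')\kappa(t',z')$ on
$[1/4,1/2]\times T_i(3K)$, and $f_i=0$ elsewhere. Let $g(t,x,c)$ be the
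value of $\gamma^{-1}\sum_if_i$ at the point $(x,Z(t,x,c))$. Then $g$ is
Lipschitz in $c$, and its integral in $x$ over the base of triangle $i$ is
$\partial_tQ_i$. Now set
\[
 \psi(t,x,c)=\int_{-\infty}^x(g-\partial_tZ)\,dx'\,,\qquad
 v^0=\nabla^\perp\bigl[\psi(t,x,S^0)\bigr]\,.
\]
The chain rule gives
$|\partial_cZ|\,\D_{v^0}S^0=\partial_tZ+\partial_x\psi=g$. On the right
sides $|\partial_cZ|=1/\gamma$, and so
\begin{equation}\label{e:v0}
 \D_{v^0}S^0=\sum_if_i\,.
\end{equation}

We must check that $v^0$ is a flow. First, $\psi$ is Lipschitz in $(x,c)$,
uniformly in $t$. Indeed, the graph of $W(t,\cdot,c)$ is made of pieces of
lines with slopes $0$, $1$, $-1$ and $k_i$, whose intercepts are Lipschitz
in $c$. On each piece $\partial_tW$ is a Lipschitz function of $c$ alone.
The only parallel lines are the right sides, whose order for $s>0$ does not
depend on $c$. Any other two lines cross at a point that is Lipschitz in
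$c$. So $\int_{-\infty}^x\partial_tW\,dx'$ and $\partial_tA$ are Lipschitz
in $c$, and $|v^0|\leq C$.

Second, $\psi=0$ wherever $Z=0$, so that $v^0$ is tangent to the wall. This
is clear if there is no triangle to the left of $x$. If there is one, then
$3-7s\leq x\leq c$, and so $2a\leq14s/\gamma$. This is less than the
spacing $20s/\gamma$ of the $x_i$, so the triangles at level $c$ are
disjoint. The integral defining $\psi$ then runs over whole triangles. Each
contributes $\partial_tQ_i$ minus the rate of change of its area, which is
zero.

Third, $\int(Z-(x-c)_+)\,dx=Q$, so $\psi=0$ for $x\geq6$. Also $\psi=0$ for
$x\leq-5$ and for $c\notin(-5,3)$. Hence $v^0=0$ outside $\frac12K$.

Finally, $v^0=0$ on $T_i(K)$ during $[1/4,1/2]$. For $\psi$ vanishes at the
foot of a right side, and $g=\partial_tZ=0$ on the part of that side with
$z\leq2Rr$.

\emph{Step 3: Inserting the small pumps.}
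Let $\varphi$ be a smooth cutoff, equal to $1$ on $\frac12K$ and supported
in $K$. For $t\in[0,3/4]$ define
\[
 S=S^0+\frac1m\sum_i(S'-\sigma')-C_2\eta\,t\,\varphi\,,\qquad
 v=v^0+\frac1\tau\sum_i(DT_i)v'\,.
\]
The sums run over labeled $i$, are present only for $t\in[1/4,1/2]$, and
are evaluated at $(t',T_i^{-1}(x,z))$. The function $S$ is Lipschitz,
because $S'=\sigma'$ at $t'=0,1$.

We verify~\eqref{e:pump} for $t<3/4$. Consider first
$[1/4,1/2]\times T_i(3K)$, where $v^0$ vanishes wherever $S'\neq\sigma'$.
By~\eqref{e:v0} and the identity $(m\tau)^{-1}=\gamma^2/\nu$,
\begin{align*}
 \D_vS+\eta|\nabla S|^2
 &=f_i-C_2\eta+\frac{\gamma^2}\nu\bigl(\D_{v'}S'+\nu\eta|\nabla S'|^2\bigr)\\
 &\leq(4\gamma^2-C_2)\eta+\frac H{z^2}\,.
\end{align*}
In the last step we used~\eqref{e:pump} for the small pump, whose output
cancels $f_i$, together with $\gamma mr=1$. In the rest of $\frac12K$ the
left side equals $\eta(|\nabla S^0|^2-C_2)$. We fix
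$C_2\geq\max\{4\gamma^2,\sup|\nabla S^0|^2\}$. Outside $\frac12K$ we have
$v=0$ and $S=\sigma-C_2\eta t\varphi$. There $\partial_tS\leq0$, and
$|\nabla S|^2\leq4$ for small $\eta$. So~\eqref{e:pump} holds in all cases.

\emph{Step 4: Delivering the output.}
At time $3/4$ we have $Z=(x-c)_++Q\chi$. So $S^*=S(3/4,\cdot)$ equals
$\sigma$ outside $K$, and $S^*-\sigma$ has Lipschitz norm as small as we
like when $\alpha_0$ is small. We can thus write the level curve $S^*=c$ as
$\sigma=c-X(c,z)$, where $X$ has small Lipschitz norm and is supported in
$|c|\leq R$, $z\leq R$.

The function $Q^*(c)=\int_0^\infty X\,dz$ is the area of $K\cap\{S^*>c\}$
minus that of $K\cap\{\sigma>c\}$. The corresponding difference for $S^0$
is $Q(c)$. We have $S^*\geq S^0-C_2\eta$, and $\partial_\sigma S^0\geq1/2$
at fixed $z$ at this time. Therefore $Q^*\geq Q-2RC_2\eta\,\Phi$. Choose
$C_*=4RC_2$. Then~\eqref{e:Q} gives
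\begin{equation}\label{e:Qstar}
 Q^*\geq(\alpha'-16RC_*\eta)B-C_*\eta\,\Phi\,.
\end{equation}
For $t\in[3/4,1]$ define $S$ and $v$ by
\[
 \sigma=S-4(1-t)X(S,z)\,,\qquad v=\nabla^\perp\bigl[\Psi(S,z)\bigr]\,,
\]
\[
 \Psi(c,z)=4\int_0^z\bigl(X(c,z')-Q^*(c)\kappa_0(z')\bigr)dz'\,.
\]
Here $\Psi$ vanishes on the wall and for $z\geq3R$. The chain rule gives
\[
 \bigl(1-4(1-t)\partial_cX\bigr)\D_vS=-4X+\partial_z\Psi=-Q^*\kappa\,.
\]
Since $X=0$ on the support of $\kappa$, this says
$\D_vS=-Q^*(\sigma)\kappa$. For small $\alpha_0$ we also have
$|\nabla S|^2\leq4$ and $|v|\leq1$. So~\eqref{e:Qstar}
implies~\eqref{e:pump} on $[3/4,1]$. At $t=1$ we have $S=\sigma$.

\emph{Step 5: The energy.}
Outside the cores of the running small pumps, $|v|\leq C$. In one such core
one cycle costs at most $r^4E'/\tau$, and there are $\nu m^2/\tau$ cycles
in all. Their total cost is at most $\nu m^2r^4E'/\tau^2=E'/\nu$. Finally,
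$|S-\sigma|\leq8+R/m+1\leq R$. All parts of Definition~\ref{d:pump} have
now been checked.
\end{proof}

\section{Upper bound for steady flows (Theorem~\ref{t:steady})}\label{s:steady}

It suffices to prove Proposition~\ref{p:weight} with $S$ and $v$ steady,
and with $M$ replaced by the prism
\[
 \{(x,y,z):0<z<1-|x|,\ 0<y<1\}\,.
\]
The argument of Section~\ref{s:upper} then applies unchanged for $d\geq3$.
In three dimensions a level surface can have a long boundary on the wall
and still be connected. So nothing has to move in time, and it is enough to
corrugate the level surfaces.

We keep $R,B,\Phi,\kappa_0,m,\gamma,r$ and $\mathcal T$. Let $K_\rho$ be
the half ball $\{|(x,y,z)|\leq\rho R,\ z\geq0\}$. Let $\kappa(y,z)$ now be
$\kappa_0(z)$ times a smooth probability density supported in $|y|<1$. A
\emph{steady $(\alpha,\eta,\mu,H,E)$-pump} is a Lipschitz function $S$ and
a steady flow $v$ in $\{z\geq0\}$ such that:
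\begin{enumerate}
\item $S=x$ outside the core $K_{1/3}$, and $|S-x|\leq R$;
\item $v=0$ outside $K_4$, $|v|\leq1$ outside $K_{1/3}$, and
$\int_{K_{1/3}}|v|^2\leq E$;
\item almost everywhere in $K_4$,
\begin{equation}\label{e:spump}
 v\cdot\nabla S+(\eta|\nabla S|^2+\mu)\one_{K_{2/3}}
 \leq\frac H{z^2}+\bigl(C_*(\eta+\mu)\Phi(x)-\alpha B(x)\bigr)\kappa\,.
\end{equation}
\end{enumerate}
The constants $C_*,C_1,\alpha_0$ are chosen anew in this section.

\begin{lemma}\label{l:sstep}
Let $\nu\in\{1,2\}$ and $\alpha',\eta,\mu\in(0,\alpha_0]$. If a steady
$(\alpha',\nu\eta,\nu\mu/\gamma^2,m^2H,E')$-pump exists, then so does a
steady $(\alpha'-16RC_*(\eta+\mu),\ \eta,\ \mu,\ H,\ C_1+E'/\nu)$-pump.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:steady}]
Iterate Lemma~\ref{l:sstep} exactly as in the proof of Lemma~\ref{l:pump},
starting from $S=x$, $v=0$. The parameter $\mu$ at least halves from one
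generation to the next, so it reduces the output by at most $32RC_*\mu$ in
all. For every small $\mu$ and large $L$ we obtain a steady
$(\alpha_*,\eta,\mu,e^{-L},E_*)$-pump, with $\eta=c_*/L^2$ and with
$\alpha_*,c_*,E_*$ absolute.

Take the boxes of Lemma~\ref{l:distribute} with $I=(0,1)$ and with $x$ in
the role of $\sigma$. In each box put a copy of this pump, centered on the
wall and dilated by $\rho_\omega$ as in Section~\ref{s:weight}. This
defines $S$ and a flow $v^0$, with $S=x$ and $v^0=0$ outside the boxes. Let
$\Phi_\omega,B_\omega,\kappa_\omega$ be the copies of $\Phi,B,\kappa$.
Choose $0\leq\zeta\leq1$ vanishing on the cores and equal to $1$ outside
the copies of $K_{2/3}$, with $|\nabla\zeta|\leq C/\rho_\omega$ in
$\hat K_\omega$. Apply Lemma~\ref{l:distribute} to
$f=\zeta+C_*\sum_\omega\Phi_\omega\kappa_\omega$, and set
\[
 v=v^0+2\mu\,(g,\,-\partial_xp,\,-\partial_xw)\,.
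\]
By~\eqref{e:distribute}, the added field is a flow in the prism. It
vanishes on the cores, and so it contributes exactly $2\mu g$ to
$v\cdot\nabla S$. Fix $\mu$ so that $2\mu b_\omega\leq\alpha_*B_\omega$,
and take $L$ so large that $\eta\leq\mu$. Then $-2\mu f$ pays for the debts
in~\eqref{e:spump}, and for $\eta|\nabla S|^2+\mu$ outside the copies of
$K_{2/3}$. This proves~\eqref{e:weight}. The bounds on $S$ and
$\norm v_{L^2}$ follow as before.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:sstep}]
Let $(S',v')$ be the given pump. Let $\Theta$ be a periodic triangle wave
with slopes $\pm1$ and range $[-1,1]$, and put $\gamma'=(\gamma^2-1)^{1/2}$.
Let $0\leq\zeta_0\leq1$ be smooth, equal to $1$ on the ball of radius $4$,
and supported in the ball of radius $R/3$, with $|\nabla\zeta_0|\leq1/2$.
Define
\[
 S^0=x+\zeta_0\,\Theta(\gamma'y)\,.
\]
Then $1/2\leq\partial_xS^0\leq3/2$ and $|\nabla S^0|\leq\gamma+1$.

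For each $|j|<m$ we choose $\nu(m-|j|)/r$ centers on the curve
\[
 \Gamma_j=\{z=0,\ |y|\leq1,\ |\Theta(\gamma'y)|\leq1/2,\ S^0=j/m\}\,,
\]
all at mutual distance more than $8Rr$. To see that this is possible, note
that $\Gamma_j$ has length at least $\gamma/2$. Within distance $8Rr$ of
any of its points $S^0$ is affine, with a horizontal gradient of length
$\gamma$. So a center, once chosen, excludes a length of at most $16Rr$
from each $\Gamma_j$. There are at most $2m^2/r$ centers, and
$32Rm^2<\gamma/2$. They can therefore be chosen one at a time.

For each center on $\Gamma_j$ there is a similarity $T_i$ of ratio $r$,
preserving the half space and sending $0$ to that center, such that
$S^0\circ T_i=(j+x')/m$ on $K_4$. The sets $T_i(K_4)$ are disjoint and lie
in the ball of radius $4$. Set
\[
 S=S^0+\frac1m\sum_i(S'-x')\circ T_i^{-1}\,,\qquad
 v_i=\frac\gamma{\nu r}(DT_i)\,v'\circ T_i^{-1}\,.
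\]
Multiplying~\eqref{e:spump} for the small pump by $\gamma^2/\nu$ shows that
in $T_i(K_4)$
\begin{equation}\label{e:child}
 v_i\cdot\nabla S+(\eta|\nabla S|^2+\mu)\one_{T_i(K_{2/3})}
 \leq\frac H{z^2}-f_i\,.
\end{equation}
Here $f_i=\nu^{-1}\gamma^2F(x')\kappa(y',z')$ and
$F=\alpha'B-C_*\nu(\eta+\mu/\gamma^2)\Phi$.

Let $0\leq\zeta\leq1$ be Lipschitz, supported in $K_1$, zero on the small
cores $T_i(K_{1/3})$, and equal to $1$ on
$K_{2/3}\setminus\bigcup_iT_i(K_{2/3})$. We use the bi-Lipschitz
coordinates $(c,y,z)=(S^0,y,z)$. In them, define
\[
 g=\sum_if_i-2(\gamma+1)^2(\eta+\mu)\zeta-Q^*(c)\kappa\,,
\]
where $Q^*$ is chosen so that $\iint g\,dy\,dz=0$ for every $c$. A center
on $\Gamma_j$ contributes
\[
 \iint f_i\,dy\,dz=\frac{\gamma^2}\nu\,mr^3F(mc-j)=\frac r{\nu m}F(mc-j)\,,
\]
and these contributions add up to $\mathcal TF$. So, by~\eqref{e:T},
\begin{align*}
 Q^*&\geq\mathcal TF-C(\eta+\mu)\Phi\\
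 &\geq\bigl(\alpha'-16RC_*(\eta+\mu)\bigr)B-C_*(\eta+\mu)\Phi\,,
\end{align*}
provided we choose $C_*=2C$.

The function $g$ is Lipschitz in $c$. Apply~\eqref{e:solver} with
$\chi=\kappa_0$. The field $(g,-\partial_cp,-\partial_cw)$ is a bounded
flow in the coordinates $(c,y,z)$. Its Piola transform back to $(x,y,z)$ is
a flow $v^0$, supported in $K_4$, with
\[
 v^0\cdot\nabla S^0=g\,\partial_xS^0\,,\qquad
 |v^0|\leq C\bigl(\alpha'+C_*(\eta+\mu)\bigr)\,.
\]
In particular $|v^0|\leq1$ when $\alpha_0$ is small. On the small cores
$g=0$, and these cores contain the vertical segments below their points. So
$v^0$ vanishes there, and $v^0\cdot\nabla S=v^0\cdot\nabla S^0$ everywhere.

Put $v=v^0+\sum_iv_i$. We have $\partial_xS^0\geq1/2$ everywhere, and
$\partial_xS^0=1$ on the supports of the $f_i$ and of $\kappa$. Adding
$v^0\cdot\nabla S$ to~\eqref{e:child} therefore cancels the $f_i$. The term
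containing $\zeta$ pays for $\eta|\nabla S|^2+\mu$ in the rest of
$K_{2/3}$. With the bound on $Q^*$, this proves~\eqref{e:spump}.

Outside the small cores $|v|\leq C$. The $\nu m^2/r$ small cores carry a
total energy of at most
\[
 \frac{\nu m^2}r\cdot\frac{\gamma^2r^3}{\nu^2}E'=\frac{E'}\nu\,.
\]
Lastly $|S-x|\leq1+R/m\leq R$, which completes the proof.
\end{proof}

\end{document}
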